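\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tM}{\tilde M}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\ok}{\bar\kappa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
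\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\title[Smoothable toric Fano varieties]{Smoothable toric Fano varieties with bounded singularities in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We prove that, in every dimension, a toric Fano variety with a $\bQ$-Gorenstein smoothing is determined up to finitely many possibilities by its singularities in codimension $2$. We also determine exactly which toric Fano varieties have a non-trivial $\bQ$-Gorenstein deformation over a curve.

A \emph{Fano variety} is a projective klt variety $X$ with $-K_X$ ample. A \emph{$\bQ$-Gorenstein deformation} of $X$ is a flat projective family $\cX/(0\in B)$ over a smooth pointed curve with $\cX_0\simeq X$ and $K_{\cX}$ $\bQ$-Cartier. It is a \emph{smoothing} if the other fibres are smooth. A toric Fano variety $X$ is given by a lattice polytope $P$, whose vertices are the primitive generators of the rays of its fan. Let $\ell(X)$ be the greatest lattice length of an edge of $P$. An edge corresponds to an orbit of codimension $2$, and it has length $\ell$ iff the index one cover of the transverse surface singularity is of type $A_{\ell-1}$.

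\begin{thm}\label{main}
For each $n$ there is a constant $C$ with the following property. Let $X$ be a toric Fano variety of dimension $n$ which has a $\bQ$-Gorenstein smoothing. Then, in a suitable basis of the lattice, the coordinates of the vertices of $P$ are at most $C\,\ell(X)^n$ in absolute value. In particular, there are only finitely many such $X$ with a given value of $\ell(X)$.
\end{thm}

There is no hypothesis on the singularities of $X$ in codimension $\ge 3$ or on its Picard rank, and $X$ need not be $\bQ$-Gorenstein of bounded index or $\bQ$-factorial. It is enough that $X$ deform to $\epsilon$-lc varieties for a fixed $\epsilon>0$, see Thm.~\ref{precise}. Write $\alpha(X)$ for the infimum of the log canonical thresholds of the effective $\bQ$-divisors $D\sim_{\bQ}-K_X$.

\begin{cor}\label{cor}
In each dimension $n$, only finitely many toric Fano varieties are smooth in codimension $2$ and have a $\bQ$-Gorenstein smoothing. Moreover there is $c=c(n)>0$ such that $\alpha(X)\ge c\,\ell(X)^{-n}$ for every $X$ as in Thm.~\ref{main}.
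\end{cor}

Neither hypothesis of the finiteness statement can be dropped. Hacking and Prokhorov \cite{HP} classified the smoothable toric del Pezzo surfaces of Picard rank $1$, and found $14$ infinite families. The first consists of the planes $\bP(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$, for which the edges have lengths $a,b,c$. If $1=a\le b\le c$ then $\ell=c$ and $\alpha=1/3bc<\ell^{-2}$, so the exponent in Cor.~\ref{cor} is optimal for $n=2$. On the other hand, the threefolds $\bP(1,a,a+1,a+2)$, $a$ odd, have isolated singularities and volume tending to $27$. So smoothability cannot be replaced by bounds on the volume.

The infinite families of \cite{HP} are generated by mutations. Akhtar, Coates, Galkin and Kasprzyk \cite{ACGK} defined mutations of Fano polytopes in any dimension, and Ilten \cite{I} showed that they give rise to deformations. Our main tool is a converse. A mutation is given by a primitive linear form $u$ and a lattice polytope $F\subset u^{\perp}$ of positive dimension, and its \emph{height} is $-\min_P u$. We call it \emph{essential} unless the height is $1$ and $F$ is a translate of the face of $P$ on which $u$ is minimal.

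\begin{thm}\label{rigid}
A toric Fano variety $X$ has a $\bQ$-Gorenstein deformation whose general fibre is not isomorphic to $X$ iff its polytope has an essential mutation.
\end{thm}

\begin{thm}\label{height}
Let $X$ be a singular toric Fano variety and $\cX/B$ a $\bQ$-Gorenstein smoothing. Then $X$ has an essential mutation $X'$, of height $h$ say, such that $X'$ is again a $\bQ$-Gorenstein degeneration of smooth fibres of $\cX/B$, and the bound of Thm.~\ref{main} holds with $h$ in place of $\ell(X)$.
\end{thm}

Thus, as for surfaces, an infinite family of smoothable toric Fano varieties always carries mutations of unbounded height.

We note that finiteness for $\epsilon$-lc toric Fano varieties is due to A.~and L.~Borisov \cite{BB}; there the singularities are controlled in every codimension. Smoothable toric del Pezzo surfaces of any Picard rank were classified up to mutation in \cite{KNP}. In higher dimensions, see \cite{CHP} for smoothings of Gorenstein toric threefolds, and \cite{DLT}, \cite{CL} for weighted projective spaces. Sufficient conditions for the rigidity of a toric Fano variety were given by Bien--Brion \cite{BiB}, de~Fernex--Hacon \cite{dFH} and Totaro \cite{T}, cf. Rem.~\ref{totaro}.

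Our results fall short of a classification in the sense of \cite{HP}. We do not show that the mutation in Thm.~\ref{height} makes $X$ simpler. In particular we do not decide whether the toric degenerations of a Fano manifold are connected by mutations, as mirror symmetry suggests \cite{CKPT}, \cite{C}.

The proof runs as follows. The torus acts on the deformations of $X$, and we show that the cone of weights is generated by directions of mutations. These are short lattice vectors when $\ell(X)$ is small. A very long vertex of $P$ is then close to a one parameter subgroup which degenerates the smooth fibre. This produces a very singular pluri-anticanonical divisor on the smooth fibre, which is impossible.

\medskip
\noindent
\textbf{Notation}:
The ground field is $k=\bC$. We write $N\simeq\bZ^n$ and $M$ for dual lattices, and $T=\Hom(M,\bG_m)$. We shrink the curve $B$ around $0$ without comment.

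\section{Anticanonical rings}

We describe $\bQ$-Gorenstein deformations in terms of graded rings, and place a given deformation of a toric variety in a family with a torus action.

\subsection{Toric rings}

For a Fano variety $X$ let $R(X)=\bigoplus_{m\ge0}H^0(X,-mK_X)$. From now on $X$ is toric, with polytope $P\subset N_{\bR}$, and $R=R(X)$. Put
$$Q=\{q\in M_{\bR}\mid \langle q,v\rangle\ge-1\mbox{ for all }v\in P\}.$$
Let $\tM=M\oplus\bZ$ and let $\Sigma\subset\tM_{\bR}$ be the cone over $Q\times\{1\}$. Then $R=k[\Sigma\cap\tM]$. The facets of $\Sigma$ have primitive normals $(v,1)$, where $v$ is a vertex of $P$. So $R$ is Gorenstein, and its canonical module is generated in degree
$$\kappa=(0,1)\in\tM$$
by \cite[Thm.~6.3.5]{BH}. The $\bG_m$-action defined by the $\bZ$-grading is free in codimension $1$, because the vertices of $P$ are primitive.

\subsection{Families of rings}

A \emph{family} over an affine variety $Z=\Spec A$ is a finitely generated graded $A$-algebra $\cR=\bigoplus_{m\ge0}\cR_m$ such that $\cR_0=A$ and each $\cR_m$ is locally free. We write $R_z$ for its fibre at $z\in Z$. A closed $\bG_m$-stable subset of $\Spec\cR$ has closed image in $Z$, namely its intersection with the vertex section. It follows that the conditions that $R_z$ be normal, that it be Gorenstein, and that $\bG_m$ act freely in codimension $1$ on $\Spec R_z$, are open in $z$.

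\begin{lem}\label{rings}
\begin{enumerate}
\item A $\bQ$-Gorenstein deformation $\cX/B$ of $X$ has Fano fibres, and the rings $R(\cX_b)$ are the fibres of a family over $B$.
\item Let $\cR$ be a family over a smooth curve $B$ with fibre $R$ at $0$. Then $\cX=\Proj\cR$ is a $\bQ$-Gorenstein deformation of $X$, and $R_b=R(\cX_b)$ for $b$ near $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By inversion of adjunction \cite[Thm.~5.50]{KM}, $\cX$ and the fibres near $0$ are klt. The sheaves $\cO_{\cX}(-mK_{\cX})$ are Cohen--Macaulay \cite[Cor.~5.25]{KM}, so they restrict to $\cO(-mK_{\cX_b})$ on each fibre. Their direct images are locally free and commute with base change by Kawamata--Viehweg vanishing.

(2) Near $0$ the fibres are normal and Gorenstein, $\bG_m$ acts freely in codimension $1$ on them, and the relative canonical module has a generator of degree $1$. Outside a subset of codimension $\ge2$ in each fibre of $\cX$, contraction of this generator with the Euler vector field trivialises $\omega_{\cX/B}\otimes\cO(1)$. Both claims follow by normality.
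\end{proof}

\subsection{An equivariant family}

\begin{prop}\label{slice}
Let $\cX/B$ be a $\bQ$-Gorenstein deformation of $X$. There exist a finitely generated $M$-graded domain $A$, a $T$-fixed point $z_0\in Z=\Spec A$, and an $\tM$-graded family $\cR$ over $Z$, with $A$ in degrees $M\oplus0$, such that the following hold.
\begin{enumerate}
\item $R_{z_0}=R$ as $\tM$-graded rings.
\item There is a dense constructible subset $Z'\subset Z$ over which the fibres are, up to isomorphism, exactly the rings $R(\cX_b)$, $b\neq0$.
\item There is no curve in $Z$ through $z_0$ along which every fibre is isomorphic to $R$ as a $\bZ$-graded ring.
\item Every fibre is normal and Gorenstein, and $\omega_{\cR/A}$ is generated by a homogeneous element $\Omega$ of degree $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=S/I$, where $S$ is the polynomial ring on a minimal set of monomial generators of $R$. Let $H$ be the Hilbert scheme of $\bZ$-graded quotients of $S$ with the Hilbert function of $R$. It is a closed subscheme of a product of Grassmannians \cite{HS}. The group $G$ of $\bZ$-graded automorphisms of $S$ acts on $H$, and $T\subset G$ fixes $z_0=[I]$. Because the presentation is minimal, $G\cdot z_0$ is the set of points whose quotient ring is isomorphic to $R$.

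Take a $T$-stable affine neighbourhood of $z_0$. Choose $T$-eigenfunctions $f_1,\ldots,f_e$ on it which vanish at $z_0$ and restrict to local coordinates on $G\cdot z_0$, and let $V$ be their common zero locus. Then $z_0$ is an isolated point of $V\cap G\cdot z_0$.

Lifting the generators of $R$ to the family of Lem.~\ref{rings}(1), we get $\beta\colon B\to H$ with $\beta(0)=z_0$. The subscheme of $G\times B$ defined near $(1,0)$ by the equations $f_i(g\beta(b))=0$ is smooth over $B$ at that point. So, after an \'etale base change, we may assume $\beta(B)\subset V$. Let $Z'=T\cdot\beta(B\setminus0)$, let $Z$ be its closure in $V$, and let $\cR$ be the universal quotient over $Z$. Then (1), (2) and (3) hold.

A closed $T$-stable subset of $Z$ which misses $z_0$ is contained in the zero locus of a homogeneous function which is non-zero at $z_0$, and so of degree $0$. We may invert such a function. Thus we may assume that all fibres are normal and Gorenstein. Then $\omega_{\cR/A}$ is an $\tM$-graded module which commutes with base change. Lift the generator of $\omega_R$ to an element $\Omega$ of degree $\kappa$, and shrink $Z$ again so that $\Omega$ generates.
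\end{proof}

\section{Mutations}\label{secmut}

\subsection{Definition and height}\label{coords}

Let $u\in M$ be primitive. Choose a splitting $M=M/\bZ u\oplus\bZ u$ and put $L=M/\bZ u\oplus\bZ$. We write elements of $\tM=L\oplus\bZ u$ as pairs $(p,y)$. Thus $\kappa=(\ok,0)$. Let $\oS\subset L_{\bR}$ be the image of $\Sigma$; it contains $\ok$ in its interior. A linear function on $L_{\bR}$ is \emph{integral} if it is integer valued on $L$. The integral linear functions which vanish at $\ok$ are the elements of $u^{\perp}\cap N$.

For a vertex $v$ of $P$, the form $(v,1)$ can be written $w_v(p)+\langle u,v\rangle y$, with $w_v$ integral and $w_v(\ok)=1$. Therefore
$$\Sigma=\{(p,y)\mid p\in\oS,\ -g_-(p)\le y\le g_+(p)\},$$
where $g_{\pm}$ are the concave functions on $\oS$ given by
$$g_-=\min_{\langle u,v\rangle>0}\frac{w_v}{\langle u,v\rangle},\qquad
g_+=\min_{\langle u,v\rangle<0}\frac{w_v}{|\langle u,v\rangle|}.$$
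Let $h=h(u)=-\min_Pu$, and let $P_u$ be the face of $P$ on which $u=-h$. Note that $g_+(\ok)=1/h$ and $u\in hQ$.

\begin{defn}
Let $F\subset u^{\perp}$ be a lattice polytope of positive dimension, and let $\phi=\phi_F=\min_{f\in F}f$, a function on $L_{\bR}$. We say $(u,F)$ is a \emph{mutation} of $P$, of \emph{direction} $u$ and \emph{height} $h$, if $g_+-\phi$ is concave on $\oS$. It is \emph{essential} if $g_+-\phi$ is not an integral linear function.
\end{defn}

The concavity says that the image $Q'$ of $Q$ under $q\mapsto q-\phi(q)u$ is convex. This is the dual description of the mutations of \cite{ACGK}. The map is piecewise in $\mathrm{GL}(M)$, so $Q'$ is the anticanonical polytope of a toric Fano variety $X'$, which we also call the mutation of $X$. The cone over $Q'$ is
$$\Sigma'=\{(p,y)\mid p\in\oS,\ -(g_-+\phi)(p)\le y\le(g_+-\phi)(p)\}.$$

If $h\ge2$ the mutation is essential, since $(g_+-\phi)(\ok)=1/h$. If $h=1$ then $g_+=\min_{v\in P_u}w_v$, and the mutation is essential iff $F$ is not a translate of $P_u$. So the definition agrees with the one in the introduction.

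\begin{lem}\label{short}
The height of a mutation of $P$ is at most $\ell(X)$.
\end{lem}

\begin{proof}
The superdifferential of $g_+$ at $\ok$ is a translate of $\frac1hP_u$, and that of $\phi$ is $F$. Superdifferentials of concave functions add at an interior point of the domain. Hence $hF$ is a Minkowski summand of $P_u$. So for each edge of $F$ there is a parallel edge of $P_u$ which is at least $h$ times as long.
\end{proof}

\subsection{The deformation defined by a mutation}

The family in the next proof is that of Ilten \cite{I}; see also \cite{P}.

\begin{prop}\label{ilten}
If $P$ has an essential mutation then $X$ has a $\bQ$-Gorenstein deformation whose other fibres are not isomorphic to $X$.
\end{prop}

\begin{proof}
Translate $F$ so that $0\in F$. Then $\phi\le0$. Write the monomials of $k[\tM]$ as $x^y\chi^p$, and for $(p,y)\in\Sigma\cap\tM$ put
$$\theta_{p,y}=x^y(1-tx)^{-\phi(p)}\chi^p\in k[t][\tM].$$
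Then $\theta_{p,y}\theta_{p',y'}=(1-tx)^e\theta_{p+p',y+y'}$, where $e=\phi(p+p')-\phi(p)-\phi(p')\ge0$. We have $y+y'+e\le g_+(p+p')$ because $g_+-\phi$ is concave. So the $k[t]$-span of the $\theta_{p,y}$ is a ring. It is a family over $\bA^1$ with fibre $R$ at $0$, and its other fibres are isomorphic to
$$R'=\bigoplus_{p\in\oS\cap L}H^0(\bP^1,\lfloor D(p)\rfloor)\chi^p,\qquad D=g_-\cdot[0]+\phi\cdot[1]+(g_+-\phi)\cdot[\infty].$$
By Lem.~\ref{rings}(2) it is enough to show that $R'\not\simeq R$ as $\bZ$-graded rings.

We compare the spaces of derivations of $\bZ$-degree $0$. They are graded by $M/\bZ u$, and the dimension of each graded piece is upper semicontinuous in $t$. So it suffices to show that the group of $L$-graded automorphisms has smaller dimension for $R'$ than for $R$.

An $L$-graded automorphism of $R'$ induces an automorphism of $k(x)$, and multiplies $\chi^p$ by a rational function which is multiplicative in $p$. It therefore permutes the points of $\bP^1$ at which the coefficient of $D$ is not an integral linear function. If it acts trivially on $\bP^1$ then it belongs to $\Hom(L,\bG_m)$. The same holds for $R$, with the divisor $g_-\cdot[0]+g_+\cdot[\infty]$. Since the mutation is essential, the identity component of the group for $R'$ fixes $1$ and $\infty$. If $g_-$ is not integral linear, it also fixes $0$ and so acts trivially on $\bP^1$, whereas the group for $R$ induces the scalings of $x$. If $g_-$ is integral linear, its image in $\mathrm{PGL}_2$ has dimension at most $1$, whereas the group for $R$ induces all affine maps of $x$.
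\end{proof}

\section{Homogeneous deformations}

We show that every non-trivial homogeneous deformation of $R$ comes from a mutation. The relation between homogeneous deformations and Minkowski sums goes back to Altmann \cite{A}, see also \cite{IV}. The description of $R'$ by a divisor on a curve used below is the standard one for torus actions of complexity one \cite{AH}.

\begin{lem}\label{floor}
Let $\lambda_1,\ldots,\lambda_r\colon L\to\bQ$ be linear functions such that $\sum\lfloor\lambda_i(p)\rfloor=\lfloor\sum\lambda_i(p)\rfloor$ for all $p\in L$. Then at most one $\lambda_i$ is not integral.
\end{lem}

\begin{proof}
The fractional parts of the $\lambda_i(p)$ have sum less than $1$, and so do those of the $\lambda_i(-p)$. Adding, we see that for each $p$ at most one $\lambda_i(p)$ is not an integer. The lemma follows because $L$ is not the union of two proper subgroups.
\end{proof}

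\begin{prop}\label{homog}
Let $u\in M$ be primitive. Let $\cS$ be an $\tM$-graded family over $k[t]$, with $\deg t=-u$ and $\cS/t\cS=R$. Suppose that $R'=\cS/(t-1)\cS$ is not isomorphic to $R$ as a $\bZ$-graded ring. Then $X$ has an essential mutation $X'$ of direction $u$. Moreover there is a family over $\bA^1$ with fibre $R(X')$ at $0$ and all other fibres isomorphic to $R'$.
\end{prop}

\begin{proof}
We use the notation of Sec.~\ref{coords}. Lift the monomials of $R$ to a homogeneous $k[t]$-basis $\theta_{p,y}$ of $\cS$. Their images form a basis of the $L$-graded ring $R'$, and in $R'$
$$\theta_{p,y}\theta_{p',y'}\in\theta_{p+p',y+y'}+\sum_{j>0}k\,\theta_{p+p',y+y'+j}.$$
So $R'$ is a domain. For homogeneous $f\ne0$ let $\nu(f)$ be the least $y$ which occurs in $f$. Then $\nu$ is a valuation on homogeneous elements. The ring $R'$ is normal, because the fibres over $t\neq0$ are all isomorphic and $R$ is normal.

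We first describe $R'$. Its homogeneous fractions of degree $0\in L$ form the function field of a smooth projective curve $\Gamma$. The valuation $\nu$ maps $k(\Gamma)^{\times}$ onto $\bZ$, so it is the order of vanishing at a point of $\Gamma$, which we call $0$. Choose homogeneous fractions $\chi^p$ of degree $p$, multiplicative in $p\in L$, with $\nu(\chi^p)=0$.

Let $E$ be a homogeneous prime of $R'$ of height $1$. On $k(\Gamma)$ the valuation $\ord_E$ is either trivial, or equal to $\mu_E\ord_c$ for a point $c\in\Gamma$ and an integer $\mu_E>0$. In the first case $\ord_E\chi^p\ge0$ for $p\in\oS\cap L$, since some multiple of $p$ is the degree of a non-zero element. In the second case we say $E$ lies over $c$. There are finitely many $E$ over each $c$, and at least one because $R'_0=k$. Put
$$g_c(p)=\min_{E\text{ over }c}\frac{\ord_E\chi^p}{\mu_E}.$$
These are concave piecewise linear functions on $\oS$, and almost all of them vanish. By normality,
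\begin{equation}\label{sections}
R'_p=H^0\Big(\Gamma,\sum_c\lfloor g_c(p)\rfloor\cdot[c]\Big)\chi^p\qquad\mbox{for }p\in\oS\cap L.
\end{equation}
For $p$ in the interior of $\oS$ and $j$ sufficiently divisible, $\dim R'_{jp}=j(g_-+g_+)(p)+1$. Hence $\Gamma\simeq\bP^1$ by Riemann--Roch.

If $R'_p\ne0$, the values of $\nu$ on $R'_p$ are the integers in $[-g_-(p),g_+(p)]$. Comparing with (\ref{sections}) we find
\begin{equation}\label{floors}
\lfloor g_0(p)\rfloor=\lfloor g_-(p)\rfloor,\qquad\sum_{c\ne0}\lfloor g_c(p)\rfloor=\lfloor g_+(p)\rfloor.
\end{equation}
Applying this to multiples of $p$ gives $g_0=g_-$ and $\sum_{c\ne0}g_c=g_+$.

Let $v$ be a vertex of $P$ with $\langle u,v\rangle<0$, and let $\oS_v\subset\oS$ be the projection of the corresponding facet of $\Sigma$. These cones have full dimension and cover $\oS$. Since $g_+$ is linear on $\oS_v$, each concave function $g_c$, $c\neq0$, agrees on $\oS_v$ with a linear function $\lambda_{v,c}$. We have
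\begin{equation}\label{sum}
\sum_{c\ne0}\lambda_{v,c}=\frac{w_v}{|\langle u,v\rangle|}.
\end{equation}
The points $p\in\oS_v\cap L$ with $R'_p\ne0$ meet every coset of every subgroup of finite index in $L$. So (\ref{floors}) implies the hypothesis of Lem.~\ref{floor}, and for each $v$ at most one $\lambda_{v,c}$ is not integral.

We claim that the exceptional point $c$ does not depend on $v$. Fix a vertex $v_0$ of $P_u$, so that $\ok\in\oS_{v_0}$. If some $\lambda_{v_0,c}$ is not integral, call that point $\infty$. Otherwise choose any point $\infty\neq0$, taking $g_{\infty}$ non-linear if this is possible. Let $x$ be a coordinate on $\Gamma$ with a zero at $0$ and a pole at $\infty$. Multiplying $\chi^p$ by $\prod_{c\ne0,\infty}(1-x/c)^{-\lambda_{v_0,c}(p)}$, we may assume $\lambda_{v_0,c}=0$ for $c\neq0,\infty$. Then $g_c\le0$ and $g_c(\ok)=0$ for these $c$, and $g_{\infty}(\ok)=1/h$. For any $v$, concavity and (\ref{sum}) now give
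$$\lambda_{v,c}(\ok)\ge0\ \ (c\ne0,\infty),\qquad\lambda_{v,\infty}(\ok)>0,\qquad\sum_{c\ne0}\lambda_{v,c}(\ok)=\frac1{|\langle u,v\rangle|}\le1.$$
Suppose $\lambda_{v,c}$ is not integral for some $c\ne0,\infty$. Then $\lambda_{v,\infty}$ is integral, so $\lambda_{v,\infty}(\ok)=1$ and $\langle u,v\rangle=-1$. Thus the sum (\ref{sum}) is integral and has exactly one non-integral term, which is absurd. This proves the claim. The inequalities also show that the integer $\lambda_{v,c}(\ok)$ is $0$ for $c\ne0,\infty$.

It follows that the linear pieces of the concave function $\phi=\sum_{c\ne0,\infty}g_c$ belong to $u^{\perp}\cap N$. So $\phi=\phi_F$ for a lattice polytope $F\subset u^{\perp}$ containing $0$, and $g_+-\phi=g_{\infty}$ is concave. If $F=\{0\}$ then $g_c=0$ for all $c\ne0,\infty$, and (\ref{sections}) gives $R'\simeq R$. Hence $\dim F>0$. If $g_{\infty}$ were integral linear then, by the choice of $\infty$, every $g_c$ with $c\ne0$ would be linear, and again $F=\{0\}$. So $(u,F)$ is an essential mutation.

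Finally, filter each $R'_p$ by the order of the pole at $\infty$. By (\ref{sections}), the orders which occur are the integers in $[-(g_-+\phi)(p),(g_+-\phi)(p)]$. The associated graded ring is therefore $k[\Sigma'\cap\tM]=R(X')$, and the Rees algebra of the filtration is the required family.
\end{proof}

\section{Existence of mutations}\label{secex}

\begin{lem}\label{curve}
Let $A$ be a finitely generated $M$-graded domain and $\fm$ the ideal of a $T$-fixed point of $\Spec A$. Let $\xi\in N$, and suppose that $A$ has a non-zero homogeneous element whose degree is positive on $\xi$. Then there are a primitive $u\in M$ with $\langle u,\xi\rangle<0$ and a graded homomorphism $A\to k[t]$, $\deg t=-u$, which maps $\fm$ into $(t)$ but not to $0$.
\end{lem}

\begin{proof}
Give $A$ the $\bZ$-grading defined by $\xi$. Let $J\subset\fm$ be the ideal generated by $A_{<0}$ and $\fm\cap A_0$. Then $A/J$ is non-negatively graded, with $k$ in degree $0$. Suppose that it vanishes in all degrees $d>d_0\ge0$. For these $d$ we have
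$$A_d=(\fm\cap A_0)A_d+\sum_{j>0}A_{-j}A_{d+j}.$$
So the non-zero ideal $\mathfrak a$ generated by $A_{>d_0}$ satisfies $\mathfrak a=\fm\mathfrak a$. As $A$ is a Noetherian domain, this contradicts Nakayama's lemma.

Thus $\Proj A/J$ is non-empty, and it has a $T$-fixed point by Borel's theorem. This point corresponds to an orbit $T\cdot z\subset\Spec A/J$ of dimension $1$ with $\fm$ in its closure. The homogeneous functions which do not vanish at $z$ have degrees $-ju$, $j\ge0$, for a single primitive $u$ with $\langle u,\xi\rangle<0$. Map $f$ of degree $-ju$ to $f(z)t^j$, and all other homogeneous elements to $0$.
\end{proof}

Fix a $\bQ$-Gorenstein deformation $\cX/B$ of $X$, and take $A,Z,\cR$ as in Prop.~\ref{slice}. Let $\fm$ be the ideal of $z_0$. Let $U$ be the set of primitive $u\in M$ for which there is a graded homomorphism $A\to k[t]$, $\deg t=-u$, mapping $\fm$ into $(t)$ but not to $0$. We call a graded ring a \emph{limit} if it is one fibre of a family over a smooth curve whose other fibres are each isomorphic to some $R(\cX_b)$, $b\ne0$.

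\begin{thm}\label{cone}
\begin{enumerate}
\item Each $u\in U$ is the direction of an essential mutation $X'$ of $X$ such that $R(X')$ is a limit. In particular $h(u)\le\ell(X)$, and $U$ is finite.
\item If $\xi\in N$ is non-negative on $U$, then $\xi$ is non-positive on all degrees occurring in $A$.
\item If $U$ is empty then $\cX_b\simeq X$ for all $b$ near $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\cS=\cR\otimes_Ak[t]$. Its fibres over $t\ne0$ are isomorphic to a single ring $R'$, and $R'\not\simeq R$ by Prop.~\ref{slice}(3). So Prop.~\ref{homog} gives the mutation $X'$. We have $h(u)\le\ell(X)$ by Lem.~\ref{short}, and $u\in h(u)Q$.

The ring $R'$ is a limit by Prop.~\ref{slice}(2). Present the family joining $R'$ to $R(X')$ as a quotient of a graded polynomial ring $S'$. This gives a curve in the Hilbert scheme $H'$ of quotients of $S'$. Let $W\subset H'$ be the set of quotients isomorphic to some $R(\cX_b)$, $b\ne0$. It is the image of the variety of graded surjections from $S'$ to these rings, so it is constructible. Any surjection $S'\to R'$ lifts to a family exhibiting $R'$ as a limit. Hence all quotients isomorphic to $R'$ lie in the closure of $W$, and then so does the whole curve. Thus $R(X')$ is a limit.

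(2) This is Lem.~\ref{curve}.

(3) By (2), $A$ is concentrated in degree $0$. So each fibre of $\cR$ is an $\tM$-graded domain, with a piece of dimension $1$ for each point of $\Sigma\cap\tM$ and no other pieces. Such a domain is isomorphic to $R$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{rigid}]
Combine Prop.~\ref{ilten} with parts (1) and (3) of Thm.~\ref{cone}.
\end{proof}

\begin{rem}\label{totaro}
Totaro \cite{T} proved that $X$ is rigid if it is smooth in codimension $2$ and $\bQ$-factorial in codimension $3$. In this case the edges of $P$ are primitive, so all mutations have height $1$. The $2$-faces are triangles, so the summands of a face are homothetic to it. Thus no mutation is essential. Note that Thm.~\ref{rigid} concerns deformations over curves, and makes no assertion about infinitesimal ones.
\end{rem}

\section{Bounds for the anticanonical polytope}

We keep the notation of Sec.~\ref{secex}. The next proof is a version, on the affine cone, of the usual computation of the log discrepancy of the valuation defined by a test configuration, cf. \cite{BHJ}.

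\begin{prop}\label{alpha}
Suppose that $\alpha(\cX_b)\ge\gamma$ for all $b\ne0$, where $0<\gamma\le1$ is rational. Let $\xi\in N_{\bQ}$ be non-negative on $U$. Then
$$\gamma\,\big(\max_Q\xi-\min_Q\xi\big)\le-\min_Q\xi.$$
\end{prop}

\begin{proof}
Put $a=-\min_Q\xi$ and $d=\max_Q\xi-\min_Q\xi$. After scaling we may assume $\xi\in N$ and $a,d\in\bZ$. Define the \emph{weight} of $(q,m)\in\tM$ to be $\wt(q,m)=\langle q,\xi\rangle+am$. It is non-negative on $\Sigma$, and $\wt(\kappa)=a$.

Take $z\in Z'$, so that $R_z=R(\cX_b)$ for some $b\ne0$. By Thm.~\ref{cone}(2), the formula $f\mapsto f(z)t^{-\wt f}$ defines a homomorphism $A\to k[t]$. The family $\cS=\cR\otimes_Ak[t]$ is graded by degree and by weight, with $\wt t=-1$, and its fibre at $t=1$ is $R_z$. The point $t=0$ maps to the fixed locus of $\xi$ in $Z$. This locus is the spectrum of the subring of $A$ of weight $0$, so it is irreducible, and it contains $z_0$. Hence $\cS/t\cS$ has the same bigraded Hilbert function as $R$. It follows that $\cS$ has a homogeneous $k[t]$-basis with non-negative weights, and that for some $m>0$ this basis contains an element $\theta$ of degree $m$ and weight $md$.

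Let $\cY=\Spec\cS$ and $Y=\Spec R_z$. Both are normal and Gorenstein, and $Y_0=(t=0)$ is a prime divisor on $\cY$, by Prop.~\ref{slice}(4). Identify $\cS[t^{-1}]$ with $R_z[t,t^{-1}]$ by sending a homogeneous element $f$ to $t^{-\wt f}f|_{t=1}$. Since the weights of the basis are non-negative, $R_z[t]\subset\cS$. This defines a birational morphism
$$\pi\colon\cY\to Y\times\bA^1.$$
The generator $\Omega$ of $\omega_{\cS/k[t]}$ has weight $a$, so $\pi^*(\Omega|_{t=1})=t^a\Omega$. That is,
$$K_{\cY}=\pi^*K_{Y\times\bA^1}+aY_0.$$
Similarly, the section $s=\theta|_{t=1}\in H^0(\cX_b,-mK_{\cX_b})$ is non-zero and satisfies $\pi^*s=t^{md}\theta$.

Let $\Delta=\frac{\gamma}{m}(s=0)$. The pair $(\cX_b,\Delta)$ is log canonical, and $-(K_{\cX_b}+\Delta)\sim_{\bQ}-(1-\gamma)K_{\cX_b}$. So the cone $(Y,\Delta_Y)$ over it is log canonical. (For the cone defined by a Cartier multiple of $-K_{\cX_b}$ this is \cite[Lem.~3.1]{K}. The map from $Y$ to that cone is finite and \'etale in codimension $1$, so \cite[Prop.~5.20]{KM} applies.) Hence
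$$(Y\times\bA^1,\ \Delta_Y\times\bA^1+Y\times\{0\})$$
is log canonical. The discrepancy of $Y_0$ for this pair is $a-\gamma d-1$. Therefore $\gamma d\le a$.
\end{proof}

Next we show that $Q$ is bounded in terms of the Hilbert function. Note that this alone does not bound $P$, because the origin can be very close to the boundary of $Q$.

\begin{lem}\label{bounded}
Let $Q\subset M_{\bR}$ be a polytope with $0$ in its interior, and put $e(m)=\#(mQ\cap M)$. Let $r,V$ be positive integers, and suppose that
$$j^n/n!\le e(jr)\le(jr)^nV+n\qquad\mbox{for all }j\ge1.$$
Then there are positive integers $m_0,\rho$, depending only on $n,r,V$, such that $m_0Q$ contains $n$ linearly independent lattice points and $Q\subset[-\rho,\rho]^n$ in a suitable basis of $M$.
\end{lem}

\begin{proof}
Here `bounded' means bounded in terms of $n,r,V$. The function $e$ is non-decreasing, so $e(m)$ is bounded when $m$ is. Also $n!\vol Q\le V$.

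Let $m$ be bounded, and suppose that $mQ\cap M$ spans a subspace $W$ of dimension $d<n$. We show that $jQ\cap M\not\subset W$ for some bounded $j\ge m$. This is clear if $d=0$. Otherwise choose a basis $p_1,\ldots,p_d$ of $W$ in $mQ\cap M$. Let $\Lambda=\sum\bZ p_i$ and $\Pi=\sum[0,1)p_i\subset dmQ$. Normalise volume in $W$ by the lattice $M\cap W$. Then
$$\vol\Pi=[M\cap W:\Lambda]=\#(\Pi\cap M)\le e(dm).$$
For each $q\in Q\cap W$ the set $q+\Pi\subset(dm+1)Q$ contains a point of $\Lambda$. Hence $\vol(Q\cap W)\le e(dm)\,e(dm+1)$. The translates of $\Pi$ by the points of $jQ\cap W$ in one coset of $\Lambda$ are disjoint and lie in $(j+dm)Q\cap W$. Summing over the cosets in $M\cap W$, we obtain
$$\#(jQ\cap W\cap M)\le(j+dm)^d\,e(dm)\,e(dm+1).$$
Since $d<n$, this is less than $e(j)$ for some bounded multiple $j\ge m$ of $r$, as required.

After at most $n$ such steps we find a bounded $m_0$ and independent $p_1,\ldots,p_n\in m_0Q\cap M$. The determinant of any $n$ points of $m_0Q$ is at most $m_0^nV$ in absolute value. So $\sum\bZ p_i$ has bounded index in $M$, and by Cramer's rule the points of $Q$ have bounded coordinates with respect to the $p_i$. By the Hermite normal form, the $p_i$ have bounded coordinates in some basis of $M$.
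\end{proof}

\section{Proof of Main Theorem}

We use two theorems of Birkar \cite[Thms.~1.1, 1.6]{B}: for fixed $n$ and $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $n$ form a bounded family, and their $\alpha$-invariants are bounded away from $0$.

\begin{thm}\label{precise}
For each $n$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $X$ be a toric Fano variety of dimension $n$, and $\cX/B$ a $\bQ$-Gorenstein deformation whose fibres over $B\setminus0$ are $\epsilon$-lc. Let $U$ be as in Sec.~\ref{secex}, and put $h=\max_{u\in U}h(u)$, or $h=1$ if $U$ is empty. Then, in suitable dual bases of $M$ and $N$,
$$Q\subset[-C,C]^n\qquad\mbox{and}\qquad P\subset[-Ch^n,Ch^n]^n.$$
\end{thm}

\begin{proof}
All constants below depend only on $n$ and $\epsilon$. There are positive integers $r,V$ and a rational number $0<\gamma\le1$ such that, for $b\ne0$, the divisor $-rK_{\cX_b}$ is very ample, $(-K_{\cX_b})^n\le V$, and $\alpha(\cX_b)\ge\gamma$. By Lem.~\ref{rings}(1),
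$$\#(mQ\cap M)=h^0(\cX_b,-mK_{\cX_b}).$$
A very ample divisor $D$ on a variety of dimension $n$ satisfies $\binom{j+n}{n}\le h^0(jD)\le j^nD^n+n$. So Lem.~\ref{bounded} applies. We fix the basis of $M$, the constants $m_0,\rho$, and the independent points $p_1,\ldots,p_n\in m_0Q\cap M$ which it provides. Each $u\in U$ lies in $hQ$, so its coordinates are integers of absolute value at most $\rho h$.

Let $v$ be a vertex of $P$. Then $\langle u,v\rangle\ge-h$ for all $u\in U$. We approximate $v$ by a vector which is non-negative on $U$, as in Hoffman's error bound for linear inequalities \cite{H}. Choose signs $\sigma_i=\pm1$ with $\sigma_iv_i\ge0$, and consider the rational polyhedron
$$\{\eta\in N_{\bR}\mid\langle u,\eta\rangle\ge-h\mbox{ for }u\in U,\ \ \sigma_i\eta_i\ge0\mbox{ for }i=1,\ldots,n\}.$$
It contains $v$ and contains no line. So $v=\eta+\xi$, where $\eta$ is a rational point of the convex hull of its vertices and $\xi$ lies in its recession cone. In particular $\xi$ is non-negative on $U$. Each vertex solves $n$ independent equations of the form $\langle u,\eta\rangle=-h$ or $\eta_i=0$. By Cramer's rule its coordinates are at most $n!\,h(\rho h)^{n-1}$ in absolute value. Hence
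$$|\langle q,\eta\rangle|\le C_1h^n\quad\mbox{for all }q\in Q,\qquad C_1=n\cdot n!\,\rho^n.$$

Since $v\ge-1$ on $Q$, we deduce that $-\min_Q\xi\le1+C_1h^n$. Now Prop.~\ref{alpha} gives $\max_Q\xi\le\gamma^{-1}(1+C_1h^n)$. Therefore
$$-1\le\langle q,v\rangle\le C_2h^n\quad\mbox{for all }q\in Q,\qquad C_2=C_1+\gamma^{-1}(1+C_1).$$
In particular $|\langle p_i,v\rangle|\le m_0C_2h^n$ for each $i$. The $p_i$ are independent integer vectors with coordinates bounded by $m_0\rho$. So the coordinates of $v$ are bounded by a constant times $h^n$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main} and Cor.~\ref{cor}]
Apply Thm.~\ref{precise} with $\epsilon=1$. We have $h\le\ell(X)$ by Thm.~\ref{cone}(1), and a box contains only finitely many lattice polytopes. This proves the theorem. If $X$ is smooth in codimension $2$ then $\ell(X)=1$, which gives the first part of the corollary. The second part follows from the bounds on $P$ and $Q$ and the formula
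$$\alpha(X)^{-1}=1+\max_{q\in Q,\,v\in P}\langle q,v\rangle$$
for a toric Fano variety \cite[Sec.~7]{BJ}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{height}]
Since $X$ is singular, $U$ is non-empty by Thm.~\ref{cone}(3). Choose $u\in U$ of maximal height $h$, and let $X'$ be the mutation given by Thm.~\ref{cone}(1). The ring $R(X')$ is a limit. So, by Lem.~\ref{rings}(2), $X'$ has a $\bQ$-Gorenstein deformation whose other fibres are smooth fibres of $\cX/B$. The bound is Thm.~\ref{precise}.
\end{proof}

\end{document}
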